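# A quantum zipper for every complex parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\gamma\in\mathbb C\setminus\{0\}$ we construct a stationary coupling of the whole-plane Gaussian free field with a Loewner evolution driven by $\frac{\gamma}{\sqrt2}(B+i\widetilde B)$, where $B$ and $\widetilde B$ are standard Brownian motions. The Loewner maps preserve the field, with singularity $\Re(\frac2\gamma\log z)$, under the Liouville quantum gravity coordinate change with $Q=\frac2\gamma+\frac\gamma2$. This extends the forward and reverse SLE/GFF couplings to all complex parameters, including those of supercritical Liouville quantum gravity. The driving function has the covariance of a planar Brownian motion, but for non-real $\gamma$ it is not Gaussian. We show that this is unavoidable: a Loewner evolution driven by a genuinely complex Brownian motion has no such coupling with non-real parameters.

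## 1 Introduction

### 1.1 Context and motivation

Schramm–Loewner evolution (SLE) is tied to the Gaussian free field (GFF) by two couplings. In the *forward coupling* [SS13, Dub09, MS16a], the curve is a flow line of the field. Its driving function is independent of the field obtained after mapping out the curve. In the *reverse coupling*, or quantum zipper [She16], the curve is the seam of a conformal welding of Liouville quantum gravity (LQG) surfaces. Its driving function is independent of the field before mapping out the curve. Both couplings require real parameters.

Gwynne and Pfeffer [GP23] studied $\mathrm{SLE}_\Sigma$, the Loewner evolution driven by a planar Brownian motion with covariance matrix $\Sigma$. Their work followed unpublished work of Rohde and Schramm and deterministic results on complex driving functions [Tra17, LU22]. One of their motivations was LQG with complex $\gamma$, especially the supercritical range $|\gamma|=2$, where a metric exists [DG23]. They asked whether either coupling extends to complex parameters, and in particular whether $\mathrm{SLE}_\Sigma$ can be coupled with the GFF [GP23, Question 5.2].

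The closest later result we know is due to Ang and Gwynne [AG23], who couple supercritical LQG with $\mathrm{CLE}_4$. Their curves have a real parameter.

We show that the couplings do extend to every complex $\gamma$, but that for non-real $\gamma$ the Loewner evolution involved is not $\mathrm{SLE}_\Sigma$. Its driving function is made of two Brownian motions, one acting as in the reverse coupling and the other as in the forward coupling. Their dependence on each other is not Gaussian.

### 1.2 Basic definitions

Write $\mathbb C^*=\mathbb C\setminus\{0\}$.

**Definition 1.1** (Loewner flow). Let $U:\mathbb R\to\mathbb C$ be continuous. For $s\le t$, let $f_{s,t}(z)$ solve
$$f_{s,t}(z)=z+\int_s^t\frac{2\,dr}{f_{s,r}(z)}-(U_t-U_s).\tag{1.1}$$
The *left hull* $L_{s,t}$ consists of $0$ and the points whose solution reaches $0$ by time $t$. The *right hull* $R_{s,t}$ is the complement of $f_{s,t}(\mathbb C\setminus L_{s,t})$. We omit the index $s$ when $s=0$.

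Both hulls are compact and contain $0$, and $f_{s,t}:\mathbb C\setminus L_{s,t}\to\mathbb C\setminus R_{s,t}$ is conformal [GP23]. These open sets may be disconnected. The flow is $\mathrm{SLE}_\Sigma$ when $(\Re U,\Im U)$ is a Brownian motion with covariance matrix $\Sigma=\begin{pmatrix}a&c\\c&b\end{pmatrix}$.

For $\alpha,Q\in\mathbb C$, set
$$m_{s,t}(z)=\Re\Big[\alpha\log\frac{f_{s,t}(z)}{z}+Q\log f_{s,t}'(z)\Big],\tag{1.2}$$
where the logarithms are continuous in $t$ and vanish at $t=s$.

A *GFF* means a whole-plane Gaussian free field modulo additive constant, with covariance $-\log|z-w|$. We study the relation
$$h_s=h_t\circ f_{s,t}+m_{s,t}\qquad\text{on }\mathbb C\setminus L_{s,t}.\tag{1.3}$$
This is an identity of distributions modulo one global constant. In terms of $\mathfrak h_t=h_t+\Re(\alpha\log z)$, it is the coordinate change rule
$$\mathfrak h_s=\mathfrak h_t\circ f_{s,t}+\Re(Q\log f_{s,t}').$$

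**Definition 1.2** ($\gamma$-zipper). For $\gamma\in\mathbb C^*$, put
$$\alpha=\frac2\gamma,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad U=\frac{\gamma}{\sqrt2}\,(B+i\widetilde B).$$
A *$\gamma$-zipper* is a process $(h_t,B_t,\widetilde B_t)_{t\in\mathbb R}$ with the following properties.

1. **Marginals.** Each of $B$ and $\widetilde B$ is a standard two-sided Brownian motion. Each $h_t$ is a GFF, and $t\mapsto h_t$ is continuous as a distribution on $\mathbb C^*$.
2. **Coordinate change.** Almost surely, (1.3) holds for all $s\le t$.
3. **Independence.** For each $s$, the process $(B_t-B_s)_{t\ge s}$ is independent of $(h_r,U_r-U_s)_{r\le s}$. The process $(\widetilde B_r-\widetilde B_s)_{r\le s}$ is independent of $(h_t,U_t-U_s)_{t\ge s}$.
4. **Locality.** Let $t>0$, let $V$ be a bounded open set, and let $h_0^V$ be the zero-boundary part of $h_0$ in $V$. Given $U|_{[0,t]}$ and $h_0-h_0^V$, on the event $L_t\cap\overline V=\emptyset$, the field $h_0^V$ is a zero-boundary GFF in $V$.
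5. **Invariance.** For $s\in\mathbb R$ and $r>0$, the law of the process is unchanged on passing to $(h_{s+t},B_{s+t}-B_s,\widetilde B_{s+t}-\widetilde B_s)_t$ or to $(h_{r^2t}(r\,\cdot),r^{-1}B_{r^2t},r^{-1}\widetilde B_{r^2t})_t$.

Property 4 says that the hulls are local sets in the sense of [SS13].

### 1.3 Main results

**Theorem 1.3** (Existence). *For every $\gamma\in\mathbb C^*$ there is a $\gamma$-zipper.*

Three families of parameters are of particular interest.

- For $\gamma>0$, the flow cuts and reglues an LQG surface at an interior point.
- For $\gamma=-i\sqrt\kappa$, we have $Q=i\chi$ with $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. Then (1.3) is the coordinate change of imaginary geometry.
- For $|\gamma|=2$ with $\arg\gamma\in(0,\pi/2)$, we have $Q\in(0,2)$, so the matter central charge $25-6Q^2$ lies in $(1,25)$. The flow then preserves the supercritical LQG field
$$\mathfrak h=h+\tfrac Q2\log|z|+\tfrac12\sqrt{4-Q^2}\,\arg z.$$
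Its monodromy is $\pi\sqrt{4-Q^2}$. The same quantity governs the mismatch of boundary lengths in [AG23].

The next theorem compares the driving function with that of $\mathrm{SLE}_\Sigma$.

**Theorem 1.4** (The driving function).

*(a) For every $\gamma$-zipper there is $\lambda\in(-1,1)$ such that $\mathbb E[B_s\widetilde B_t]=\lambda\min(s,t)$ for $s,t\ge0$. Thus $U$ has the covariance function of a planar Brownian motion whose matrix $\Sigma$ is positive definite with trace $|\gamma|^2$.*

*(b) For real $\gamma$ there is a $\gamma$-zipper with $\lambda=0$, so that $a=b=\gamma^2/2$ and $c=0$.*

*(c) As $\gamma\to0$, for any choice of $\gamma$-zippers, $(B,\widetilde B)$ converges in law to a pair of independent Brownian motions.*

For subcritical LQG, the cutting and gluing neither loses nor creates area.

**Theorem 1.5** (The hulls have no quantum area). *Let $\gamma>0$, $\gamma\ne2$, and $\gamma'=\min(\gamma,4/\gamma)$. In any $\gamma$-zipper, let $\mu_t$ be the $\gamma'$-LQG area measure of $\mathfrak h_t$. For $s<t$, almost surely $\mu_s(L_{s,t})=\mu_t(R_{s,t})=0$. Moreover, $f_{s,t}$ pushes $\mu_s$ forward to $\mu_t$, up to the multiplicative constant to which these measures are defined. In particular, both hulls have empty interior.*

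Our last result is an obstruction. It assumes no independence, no locality, and no relation between the parameters.

**Theorem 1.6** (No coupling for $\mathrm{SLE}_\Sigma$). *Let $a,b>0$ and $t>0$, and let $\alpha,Q\in\mathbb C$ be not both real. There is no coupling of $\mathrm{SLE}_\Sigma$ with two GFFs $h,h'$ such that almost surely $h=h'\circ f_t+m_t$ on $\mathbb C\setminus L_t$.*

This includes $\mathrm{SLE}_\kappa$ with non-real $\kappa$. Together with Theorem 1.4(a), it shows that $(B,\widetilde B)$ is never jointly Gaussian in a $\gamma$-zipper with $\gamma\notin\mathbb R$.

**Remark 1.7** (The classical couplings). Take $\gamma=e^{-i\pi/4}\sqrt\kappa$ and $B=\widetilde B$, so that $U=\sqrt\kappa B$. Split (1.3) into its even and odd parts under $z\mapsto\bar z$ and multiply by $\sqrt2$. The even part is the identity of the reverse coupling, and the odd part is that of the forward coupling. In that setting $B$ is independent only of the even part of $h_0$, and $\widetilde B|_{[0,t]}$ only of the odd part of $h_t$. A $\gamma$-zipper satisfies the same identity with no reflection symmetry, and its independence properties concern the whole field.

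**Remark 1.8** (What is not proved). Our zippers are subsequential limits, and we do not prove uniqueness. Theorem 1.6 does not cover real $\alpha$ and $Q$, so Question 5.2 of [GP23] remains open as literally posed in that case. It also does not cover other notions of coupling, such as allowing a different additive constant in each component.

Here is the idea of the construction. Along the flow, the covariance of $h\circ f_t$ changes at the rate
$$2\,\Re\tfrac1{f_t}\otimes\Re\tfrac1{f_t}-2\,\Im\tfrac1{f_t}\otimes\Im\tfrac1{f_t}.$$
Each classical coupling sees only one of these two terms. In the whole plane, we supply the first term by feeding a fresh Brownian motion $B$ into the field. We remove the second by reading a Brownian motion $\widetilde B$ out of the field. To first order, these two changes together are the effect of moving the logarithmic singularity by $dU$. The second-order terms fix $Q$, and they involve only the separate quadratic variations of $B$ and $\widetilde B$. We can therefore pass to a limit without knowing the joint law of the pair.

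Several ingredients have precedents. Hadamard's variational formula underlies the classical couplings; see also [IK13]. The approximation by straight slits appears in [Bau03]. Miller and Sheffield constructed quantum Loewner evolution as a subsequential limit of stationary chains [MS16b]. Obtaining tightness from a forward and a backward martingale is an idea of Lyons and Zheng [LZ88].

Section 2 collects basic facts, and Section 3 proves Theorem 1.3. Section 4 proves Theorems 1.4 and 1.5, and Section 5 proves Theorem 1.6.

## 2 Basic properties

### 2.1 The Gaussian free field

For an open set $D$, let $\mathcal D_0(D)$ be the space of real $\rho\in C_c^\infty(D)$ with $\int\rho=0$. For a GFF $h$, the variable $(h,\rho)$ is centered Gaussian with variance
$$G(\rho)=-\iint\log|z-w|\,\rho(z)\rho(w)\,d^2z\,d^2w.$$
If $f$ is conformal, then $(h\circ f,\rho)=(h,f_*\rho)$, where $f_*\rho$ is the push-forward density. We use the following standard facts; see [BP] and [MS17, Section 2.2].

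- The GFF is a random element of the Polish space $H^{-1}_{\rm loc}(\mathbb C)/\mathbb R$. It is determined by its restriction to $\mathbb C^*$. Its law is invariant under Möbius maps, complex conjugation, and $h\mapsto-h$.
- If $D$ is an open subset of the sphere whose complement has interior, then $h=h^D+(h-h^D)$ with independent summands. Here $h^D$ is a zero-boundary GFF in $D$, whose law is conformally invariant. The remainder is harmonic in $D$ and is determined by the restriction of $h$ to any neighborhood of the complement of $D$.
- For $\psi\in C_c^\infty(\mathbb C)$, the law of $h+\psi$ has density
$$\mathcal E_\psi(h)=\exp\Big(-\frac1{2\pi}(h,\Delta\psi)-\frac1{4\pi}\int|\nabla\psi|^2\Big)\tag{2.1}$$
with respect to the law of $h$.

### 2.2 The Loewner flow

For $r\le s\le t$, on $\mathbb C\setminus L_{r,t}$ we have
$$f_{r,t}=f_{s,t}\circ f_{r,s},\qquad m_{r,t}=m_{r,s}+m_{s,t}\circ f_{r,s}.$$

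**Lemma 2.1.**

*(a) Let $M=\max\{\sqrt{t-s},\ \sup_{r\in[s,t]}|U_r-U_s|\}$. If $|z|>4M$, then $z\notin L_{s,t}$ and $|f_{s,r}(z)-z|\le2M$ for $r\in[s,t]$. Also $R_{s,t}\subset\overline B(0,8M)$.*

*(b) Let $K\subset\mathbb C\setminus L_{s,t}$ be compact. If piecewise continuous functions $U^n$ converge locally uniformly to $U$, then their flows converge to $f_{s,r}(z)$ uniformly in $(r,z)\in[s,t]\times K$.*

*(c) For $\rho\in\mathcal D_0(\mathbb C\setminus L_t)$,*
$$G((f_t)_*\rho)=G(\rho)+2\int_0^t\Re\Big[\Big(\int\frac{\rho(z)}{f_r(z)}\,d^2z\Big)^2\Big]dr.\tag{2.2}$$

*Proof.* As long as $|f_{s,r}(z)|\ge2M$, the integral in (1.1) has modulus at most $M$. This gives the first claim of (a). The second follows by running the equation backward. Part (b) is Gronwall's inequality, since $|f_{s,r}|$ is bounded below on $K$. Part (c) follows from
$$\partial_r\log\big(f_r(z)-f_r(w)\big)=-\frac{2}{f_r(z)f_r(w)}.\qquad\square$$

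For $U\equiv0$, the flow consists of the slit maps $\varphi_t(z)=\sqrt{z^2+4t}$, defined off $I_t=[-2i\sqrt t,2i\sqrt t]$. Integrals $\int d\beta_r/\varphi_r(z)$ against a continuous path $\beta$ are defined by integration by parts. They are holomorphic in $z$.

## 3 Construction of the zipper

### 3.1 Opening one slit

**Lemma 3.1.** *For $\delta>0$ there is a coupling of two GFFs $h,h^*$ and two standard Brownian motions $\beta,\widetilde\beta$ on $[0,\delta]$ with the following properties.*

*(a) $\beta$ is independent of $h$, and $\widetilde\beta$ is independent of $h^*$.*

*(b) On $\mathbb C\setminus I_\delta$, modulo a constant,*
$$h-h^*\circ\varphi_\delta=-\sqrt2\,\Re\int_0^\delta\frac{d\beta_r+i\,d\widetilde\beta_r}{\varphi_r}.\tag{3.1}$$

*(c) The pair $(h^*,\widetilde\beta)$ is a measurable function of $(h,\beta,\omega)$, where $\omega$ is an independent uniform variable. For almost every $h$ and every $\psi\in C_c^\infty(\{|z|>4\sqrt\delta\})$, replacing $h$ by $h+\psi$ leaves $\widetilde\beta$ unchanged and replaces $h^*$ by $h^*+\psi\circ\varphi_\delta^{-1}$.*

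*Proof.* Start with independent $h,\beta$ and independent $h^*,\widetilde\beta$, and put
$$P=\sqrt2\int_0^\delta\Re\frac1{\varphi_r}\,d\beta_r,\qquad \widetilde P=\sqrt2\int_0^\delta\Im\frac1{\varphi_r}\,d\widetilde\beta_r.$$
Since $\Re(w^2)=(\Re w)^2-(\Im w)^2$, formula (2.2) shows that the centered Gaussian fields $h+P$ and $h^*\circ\varphi_\delta+\widetilde P$ have the same law on $\mathbb C\setminus I_\delta$.

Let $D=\{|z|>3\sqrt\delta\}\cup\{\infty\}$. Write $h=h^D+g$ and $h^*=h^{*,\varphi_\delta(D)}+g^*$. By conformal invariance, $h^D$ and $h^{*,\varphi_\delta(D)}\circ\varphi_\delta$ have the same law. Subtracting their covariance, we get
$$g+P\overset d=g^*\circ\varphi_\delta+\widetilde P.$$
By the gluing lemma, we can couple $(g,\beta)$ with $(g^*,\widetilde\beta)$ so that these two fields are equal almost surely.

Take $h^D$ independent of all four variables, and set $h^{*,\varphi_\delta(D)}=h^D\circ\varphi_\delta^{-1}$. Then (a) holds. So does (b), because the right side of (3.1) is $\widetilde P-P$.

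For (c), realize $(g^*,\widetilde\beta)$ as a function of $(g,\beta,\omega)$, and $g$ as a function of $h|_{B(0,4\sqrt\delta)}$. Then $h^*=g^*+(h-g)\circ\varphi_\delta^{-1}$ has the stated dependence on $\psi$. $\square$

We fix such a coupling for $\delta=1$ and obtain the others by Brownian scaling.

### 3.2 A stationary chain

Fix $\gamma\in\mathbb C^*$ and $\delta>0$. Given a GFF $H_{k-1}$, define $H_k$ in three steps.

1. Sample a fresh Brownian motion $\beta_k$ on $[0,\delta]$. Set $u_k=\frac\gamma{\sqrt2}\beta_k(\delta)$ and $h=H_{k-1}(\cdot+u_k)$.
2. Apply Lemma 3.1 to $(h,\beta_k)$, with a fresh $\omega_k$, to get $(h^*,\widetilde\beta_k)$.
3. Set $\widetilde u_k=\frac{i\gamma}{\sqrt2}\widetilde\beta_k(\delta)$ and $H_k=h^*(\cdot+\widetilde u_k)$.

The order of the translations matters. Given $\beta_k$, the field $h$ is a translate of a GFF. So $h$ is a GFF independent of $\beta_k$, and Lemma 3.1 applies. Likewise $h^*$ is independent of $\widetilde\beta_k$, so $H_k$ is a GFF independent of $\widetilde\beta_k$. The chain therefore extends to a stationary sequence $(H_k,\beta_k,\widetilde\beta_k)_{k\in\mathbb Z}$.

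By construction, $\beta_k$ is independent of all the variables with index less than $k$. Given $H_k$, the variables with index greater than $k$ are independent of $\widetilde\beta_k$. Hence
$$\widetilde\beta_k\ \text{ is independent of }\ \big(H_k,\,(H_j,\beta_j,\widetilde\beta_j)_{j>k}\big).\tag{3.2}$$
In particular, each of the sequences $(\beta_k)$ and $(\widetilde\beta_k)$ is i.i.d.

Let $F_k(z)=\varphi_\delta(z-u_k)-\widetilde u_k$. By (3.1), modulo a constant,
$$H_{k-1}(z)-H_k(F_k(z))=\Re A_k(z-u_k),\qquad A_k(y):=-\sqrt2\int_0^\delta\frac{d\beta_k(r)+i\,d\widetilde\beta_k(r)}{\varphi_r(y)}.\tag{3.3}$$

The next computation determines $\alpha$ and $Q$.

**Lemma 3.2.** *Fix $\eta>0$. Suppose that $|y|\ge\eta$, that $|\beta_k|$ and $|\widetilde\beta_k|$ are bounded by $\delta^{2/5}$, and that $\delta$ is small. With $z=y+u_k$ and principal logarithms,*
$$\frac2\gamma\log\frac{F_k(z)}z+Q\log F_k'(z)-A_k(y)=\frac{\gamma}{2y^2}\big(\beta_k(\delta)^2+\widetilde\beta_k(\delta)^2-2\delta\big)+O(\delta^{6/5}).$$
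*The implicit constant depends only on $\eta$ and $\gamma$.*

*Proof.* We have $\varphi_\delta(y)=y+2\delta/y+O(\delta^2)$. Up to errors $O(\delta^{6/5})$,
$$\log\frac{F_k(z)}y=\frac{2\delta}{y^2}-\frac{\widetilde u_k}y-\frac{\widetilde u_k^2}{2y^2},\qquad \log\frac zy=\frac{u_k}y-\frac{u_k^2}{2y^2},$$
$$\log F_k'(z)=-\frac{2\delta}{y^2},\qquad A_k(y)=-\frac2\gamma\,\frac{u_k+\widetilde u_k}{y}.$$
The terms in $1/y$ cancel. The coefficient of $1/y^2$ is
$$\Big(\frac4\gamma-2Q\Big)\delta+\frac{u_k^2-\widetilde u_k^2}{\gamma}.$$
Finally, $\frac4\gamma-2Q=-\gamma$ and $u_k^2-\widetilde u_k^2=\frac{\gamma^2}2\big(\beta_k(\delta)^2+\widetilde\beta_k(\delta)^2\big)$. $\square$

### 3.3 Passing to the limit

For $n\ge1$, sample $\log\delta$ uniformly from $[-2n,-n]$. Sample $\tau$ independently and uniformly from $[0,1]$, and let $t_k=(k+\tau)\delta$. Given this grid, run the stationary chain and set
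$$h^n_t=H_k\qquad\text{for }t\in[t_k,t_{k+1}).$$
Let $B^n$ and $\widetilde B^n$ vanish at $0$ and have increments $\beta_k$ and $\widetilde\beta_k$ on $[t_{k-1},t_k]$. Put $U^n=\frac\gamma{\sqrt2}(B^n+i\widetilde B^n)$.

The law of $(h^n,B^n,\widetilde B^n)$ is invariant under time shifts. Scaling by $r$ changes this law by at most $2|\log r|/n$ in total variation.

Each of $B^n$ and $\widetilde B^n$ is a Brownian motion independent of the grid, and each $h^n_t$ is a GFF. So the laws of $\big((h^n_q)_{q\in\mathbb Q},B^n,\widetilde B^n\big)$ are tight. By Skorokhod's theorem, we may pass to a subsequence and couple the chains so that these variables converge almost surely. Denote the limit by $\big((h_q)_{q\in\mathbb Q},B,\widetilde B\big)$, and let $f_{s,t}$ be the flow driven by $U=\frac\gamma{\sqrt2}(B+i\widetilde B)$.

Along a further subsequence, the following hold almost surely on every bounded time interval:

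- for large $n$, all the paths $\beta_k$ and $\widetilde\beta_k$ are bounded by $\delta^{2/5}$;
- the partial sums of $\beta_k(\delta)^2+\widetilde\beta_k(\delta)^2-2\delta$ tend to zero uniformly.

Indeed, both statements hold in probability by standard estimates applied to $B^n$ and $\widetilde B^n$ separately.

For $s\in[t_j,t_{j+1})$ and $t\in[t_l,t_{l+1})$ with $s\le t$, put $f^n_{s,t}=F_l\circ\dots\circ F_{j+1}$.

**Lemma 3.3.** *Almost surely, for all $s\le t$ and all $\rho\in\mathcal D_0(\mathbb C\setminus L_{s,t})$, we have $(f^n_{s,t})_*\rho\to(f_{s,t})_*\rho$ in $C_c^\infty(\mathbb C^*)$ and*
$$(h^n_s,\rho)-\big(h^n_t,(f^n_{s,t})_*\rho\big)\longrightarrow(m_{s,t},\rho).\tag{3.4}$$

*Proof.* Let $K\subset\mathbb C\setminus L_{s,t}$ be a compact neighborhood of the support of $\rho$. For $z\in K$, put
$$z_j=z,\qquad z_k=F_k(z_{k-1}),\qquad y_k=z_{k-1}-u_k.$$
The maps $F_k$ form the Loewner flow of the step function equal to $U^n_{t_{k-1}}+u_k$ on $(t_{k-1},t_k)$ and to $U^n_{t_k}$ at $t_k$. These step functions converge locally uniformly to $U$. By Lemma 2.1(b), both $z_k$ and $y_k$ equal $f_{s,t_k}(z)+o(1)$, uniformly in $z\in K$ and $j<k\le l$. In particular, they are bounded away from $0$. The maps are conformal, so Cauchy's estimates give the first assertion.

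Summing (3.3), the left side of (3.4) is the integral of $\Re\sum_kA_k(y_k)$ against $\rho$. There are $O(1/\delta)$ terms, so the errors in Lemma 3.2 sum to $O(\delta^{1/5})$. We also have
$$\sum_k y_k^{-2}\big(\beta_k(\delta)^2+\widetilde\beta_k(\delta)^2-2\delta\big)\longrightarrow0\qquad\text{uniformly on }K.$$
To see this, note that the weights in parentheses have bounded absolute sum and that their partial sums tend to zero. The functions $r\mapsto f_{s,r}(z)^{-2}$, $z\in K$, are equicontinuous, so we may approximate them by step functions with a fixed number of steps.

Finally, uniformly on $K$,
$$\sum_k\log\frac{z_k}{z_{k-1}}\to\log\frac{f_{s,t}(z)}z,\qquad \sum_k\log F_k'(z_{k-1})\to-\int_s^t\frac{2\,dr}{f_{s,r}(z)^2}=\log f_{s,t}'(z).$$
Lemma 3.2 now gives (3.4). $\square$

*Proof of Theorem 1.3.* **Properties 1 and 2.** Let $s\in\mathbb R$ and $\rho\in\mathcal D_0(\mathbb C^*)$. By Lemma 2.1(a), there is a rational $q>s$ such that $L_{s,q}$ misses the support of $\rho$. Since $h_q^n\to h_q$, Lemma 3.3 shows that $(h^n_s,\rho)$ converges.

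Thus, almost surely and for every real $s$, the fields $h_s^n$ converge to a distribution $h_s$ on $\mathbb C^*$, modulo constants. For each fixed $s$, this limit is a GFF.

By the Banach–Steinhaus theorem, the pairing of a convergent sequence of distributions with a convergent sequence of test functions converges. Hence (3.4) gives (1.3) for all $s\le t$. Holding $t$ fixed in (1.3) and varying $s$ gives continuity of $s\mapsto h_s$.

**Properties 3 and 5.** Fix $s$ and $\eta>0$. For large $n$, the increments of $B^n$ after time $s+\eta$ are independent of $(h^n_r,U^n_r-U^n_s)_{r\le s}$. By (3.2), the increments of $\widetilde B^n$ before time $s-\eta$ are independent of $(h^n_t,U^n_t-U^n_s)_{t\ge s}$. Let $n\to\infty$ and then $\eta\to0$ to get Property 3. Property 5 follows from the convergence of finite-dimensional distributions and the randomization of the grid.

**Property 4.** Fix $t$, $V$, and $\psi\in C_c^\infty(V)$. The set $\mathcal O$ of driving functions on $[0,t]$ with $L_t\cap\overline V=\emptyset$ is open, by Lemma 2.1(b). Let $\Psi$ be a bounded continuous function of the driving function which vanishes outside $\mathcal O$.

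Let $E_n$ be the following event. Start the discrete flow from $h_0^n$. At every step meeting $[0,t]$, the points $y_k$ issued from $\overline V$ all satisfy $|y_k|>5\sqrt\delta$. Put
$$Y_n=\mathbf 1_{E_n}\Psi(U^n).$$
This is a function of $h^n_0$ and of variables independent of $h^n_0$, namely the grid and the later $\beta_k,\omega_k$.

By Lemma 3.1(c) and induction, on $E_n$ adding $\psi$ to $h^n_0$ changes none of the relevant $\widetilde\beta_k$. It only adds the transported copy of $\psi$ to each $H_k$. Applying this also to $-\psi$, we see that $Y_n$ is almost surely unchanged by the shift. Therefore (2.1) gives, for bounded continuous $\Phi$,
$$\mathbb E\big[Y_n\Phi(h^n_0+\psi)\big]=\mathbb E\big[Y_n\Phi(h^n_0)\mathcal E_\psi(h^n_0)\big].$$

If $U\in\mathcal O$, then $E_n$ occurs for all large $n$. So $Y_n\to\Psi(U)$ almost surely. The law of $\mathcal E_\psi(h^n_0)$ does not depend on $n$, so these variables are uniformly integrable. Hence
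$$\mathbb E\big[\Psi(U)\Phi(h_0+\psi)\big]=\mathbb E\big[\Psi(U)\Phi(h_0)\mathcal E_\psi(h_0)\big].$$
By a monotone class argument, this extends to all bounded measurable $\Phi$, and to all bounded measurable $\Psi$ vanishing outside $\mathcal O$.

Take $\Phi$ to be a function of $h_0-h_0^V$, which is unchanged by adding $\psi$. We obtain
$$\mathbb E\big[\mathcal E_\psi(h_0)\mid U|_{[0,t]},\,h_0-h_0^V\big]=1\qquad\text{on }\{U\in\mathcal O\}.$$
As $\psi$ varies, this identifies the conditional law of the variables $(h_0^V,\Delta\psi)$ as that of a zero-boundary GFF. These variables determine $h_0^V$, so Property 4 holds. $\square$

## 4 Properties of the zipper

### 4.1 The driving function

*Proof of Theorem 1.4(a) and (b).* Scale invariance gives $\mathbb E[B_t\widetilde B_t]=\lambda t$ for some $\lambda\in[-1,1]$. For $0<s<t$, stationarity gives
$$\lambda t=\lambda s+\lambda(t-s)+\mathbb E[B_s(\widetilde B_t-\widetilde B_s)]+\mathbb E[\widetilde B_s(B_t-B_s)].$$
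The last term vanishes by Property 3, so the preceding term vanishes too. This proves the covariance formula.

Suppose that $|\lambda|=1$. Then $B=\lambda\widetilde B$ on $[0,\infty)$, so $U|_{[0,t]}$ is independent of $h_t$ by Property 3. Choose $\rho\in\mathcal D_0(\mathbb C^*)$ with $\int\rho(z)z^{-1}d^2z=1$.

The event $E_t=\{\sup_{[0,t]}|U|\le t^{1/4}\}$ has probability $1-o(t)$ as $t\to0$. On this event, for small $t$, Lemma 2.1 gives $G((f_t)_*\rho)\ge G(\rho)+t$. Conditioning on $U|_{[0,t]}$ in (1.3), we get
$$e^{-G(\rho)/2}=\big|\mathbb E\,e^{i(h_0,\rho)}\big|\le e^{-(G(\rho)+t)/2}+o(t).$$
This is false for small $t$, which proves (a).

If $\gamma$ is real, then $(h_t(\bar z),B_t,-\widetilde B_t)_t$ is again a $\gamma$-zipper, with the opposite value of $\lambda$. A mixture of two $\gamma$-zippers is a $\gamma$-zipper. The equal mixture of these two has $\lambda=0$, which proves (b). $\square$

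*Proof of Theorem 1.4(c).* Fix $t>0$. By stationarity, it suffices to consider the interval $[0,t]$. The laws of $(h_0,h_t,B,\widetilde B)$ are tight, so we may assume that these variables converge almost surely along a sequence $\gamma\to0$.

Fix a compact subset of $\mathbb C\setminus I_t$. On it, the function $\log(f_t/z)+\log f_t'$ depends smoothly on the driving function $W\in C[0,t]$ near $W=0$. For smooth $W$ it equals $-\int_0^t dW_r/f_r$, as one checks by differentiating in $t$. Its derivative at $0$ is therefore $W\mapsto-\int_0^t dW_r/\varphi_r$, and
$$\log\frac{f_t}z+\log f_t'=-\int_0^t\frac{dW_r}{\varphi_r}+O(\|W\|_\infty^2).$$
Multiply by $2/\gamma$, take $W=U$, and let $\gamma\to0$ in (1.3). The limit satisfies
$$h_0-h_t\circ\varphi_t=-\sqrt2\,\Re\int_0^t\frac{dB_r+i\,d\widetilde B_r}{\varphi_r}.$$

The odd part $h^o(z)=(h(z)-h(\bar z))/\sqrt2$ of a GFF is a zero-boundary GFF in the upper half-plane $\mathbb H$. Taking odd parts gives
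$$h_0^o=h_t^o\circ\varphi_t+2\int_0^t\Im\frac1{\varphi_r}\,d\widetilde B_r\qquad\text{on }\mathbb H\setminus I_t.$$
The first term on the right is a zero-boundary GFF in $\mathbb H\setminus I_t$, so it is determined by its Laplacian. The second term is harmonic. Hence both terms are measurable functions of $h_0$.

The expansion of the second term at infinity determines $\int_0^t r^k\,d\widetilde B_r$ for every $k\ge0$, and hence determines $\widetilde B|_{[0,t]}$. Since $B|_{[0,t]}$ is independent of $h_0$ in the limit, it is independent of $\widetilde B|_{[0,t]}$. $\square$

### 4.2 The quantum area of the hulls

We use the following theorem of Sheffield and Wang [SW16]. Let $h$ be a GFF on a domain $D$, let $\gamma'\in(0,2)$, and let $Q=2/\gamma'+\gamma'/2$. Almost surely, simultaneously for all conformal maps $f$ onto $D$, the $\gamma'$-LQG measure of $h\circ f+Q\log|f'|$ is the pull-back of the $\gamma'$-LQG measure of $h$. Applied in a countable family of discs, this result covers conformal maps which depend on the field.

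*Proof of Theorem 1.5.* By Property 5, we may take $s=0$ and $t=1$. Fix a smooth probability density $p$ supported in $\{1<|z|<2\}$, and normalize each field by $(h_r,p)=0$. Then
$$\mathfrak h_0=\mathfrak h_r\circ f_r+Q\log|f_r'|+c_r\qquad\text{on }\mathbb C\setminus L_r$$
for some constant $c_r$. Testing against a density supported outside $L_1$ shows that $c_r$ is continuous, and hence bounded, on $[0,1]$.

By [SW16], for rational $r$ the map $f_r$ pushes $\mu_0|_{\mathbb C\setminus L_r}$ forward to $e^{\gamma'c_r}\mu_r|_{\mathbb C\setminus R_r}$. It remains to show that the hulls carry no mass.

Let $\varepsilon_n=n^{-1/2}\log n$. By Lemma 2.1(a) and Lévy's modulus of continuity, almost surely for large $n$ all the hulls $L_{k/n,(k+1)/n}$ and $R_{k/n,(k+1)/n}$ with $0\le k<n$ lie in $B(0,\varepsilon_n)$. The map $f_{k/n}$ sends $L_{(k+1)/n}\setminus L_{k/n}$ into $L_{k/n,(k+1)/n}$. The measures have no atom at $0$, so
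$$\mu_0(L_1)\le C\sum_{k=0}^{n}\mu_{k/n}(B(0,\varepsilon_n)),\tag{4.1}$$
where $C$ is finite and random but does not depend on $n$. Using the inverse maps $f_{k/n,1}^{-1}$ gives the same bound for $\mu_1(R_1)$.

In the unit disc, the expected density of $\mu_r$ is at most a constant times $|z|^{2\gamma'/\gamma}$. The sum in (4.1) therefore has expectation
$$O\big(n\,\varepsilon_n^{2+2\gamma'/\gamma}\big)\longrightarrow0.$$
Fatou's lemma gives $\mu_0(L_1)=\mu_1(R_1)=0$. LQG measures charge every open set, so the hulls have empty interior. $\square$

## 5 $\mathrm{SLE}_\Sigma$ cannot be coupled with non-real parameters

Throughout this section, $U$ is the driving function of $\mathrm{SLE}_\Sigma$ with $a,b>0$, and $\alpha,Q$ are not both real. We steer a small disc so that it keeps its size while $m$ grows to size $n$. This has probability exponentially small in $n$. A GFF can compensate for such a change only with probability $e^{-cn^2/\log n}$.

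### 5.1 Steering an orbit

Since $a,b>0$, the range of $\Sigma$ contains a line $\ell=e^{i\vartheta}\mathbb R$ with $\sin2\vartheta\ne0$. On any bounded time interval, $U$ has positive probability of staying uniformly close to any given continuous $\ell$-valued path started at $0$. Let $x_0=ie^{i\vartheta}$ and $K=\overline B(x_0,1/2)$.

**Lemma 5.1.** *After replacing $(\alpha,Q)$ by $(-\alpha,-Q)$ if necessary, there are $T,C,q>0$ with the following property. For each $x\in K$ and $\sigma\in\{-1,1\}$, with probability at least $q$,*
$$\inf_{s\le T}|f_s(x)|\ge\frac1C,\qquad \sup_{s\le T}|U_s|\le C,$$
$$f_T(x)\in K,\qquad \sigma\log|f_T'(x)|>0,\qquad m_T(x)>1.$$

*Proof.* Write the orbit of $x$ as $w=e^{i\vartheta}(u+iy)$. Using an $\ell$-valued driving function, we may prescribe $u$ freely. The other quantities then satisfy
$$\dot y=-2\,\frac{u\sin2\vartheta+y\cos2\vartheta}{|w|^2},\qquad \partial_s\log f_s'(x)=-\frac2{w^2}.$$
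When $y\neq0$, we can change $u$ so quickly that $y$ and $\log f'$ change arbitrarily little. We have four further moves.

1. Hold $|u|$ large, with $u\sin2\vartheta$ of the same sign as $y$. Then $y$ crosses zero. Doing this twice takes $w$ once around the origin, in a direction $\epsilon\in\{-1,1\}$ which depends only on $\vartheta$.
2. Hold $\arg w=\theta\in(\vartheta,\vartheta+\pi)$. This adds $-2e^{-2i\theta}\tau$ to $\log f'$, where $\tau=\int|w|^{-2}ds$. Since $\log y$ is linear in $\tau$, every $\tau>0$ is attainable. These increments are dense in $\mathbb C$.
3. Hold $u=\pm My$ with $M$ large and the appropriate sign. This brings $y$ from any given positive value to $1$, and changes $\log f'$ by $O(1/M)$.
4. Hold $|u|$ very large. This lets any given amount of time pass, with arbitrarily small change in $y$ and $\log f'$.

Fix an integer $k\ge0$ and $\xi\in\mathbb R$. Make $k$ turns with move 1, apply moves 2 and 3, and bring $u$ to $0$. In this way we steer $x$ close to $x_0$, with $\log f'$ close to $\sigma+i\xi$. At the end,
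$$m(x)=-2\pi\epsilon k\,\Im\alpha-\xi\,\Im Q+O(1),$$
where the error is bounded in terms of $\alpha$ and $Q$ only. Change the signs of $\alpha$ and $Q$ if necessary so that $\epsilon\,\Im\alpha\le0$. Since $\alpha$ and $Q$ are not both real, we can choose $k$ and $\xi$ so that $m(x)>2$.

These conclusions are stable under small perturbations of $x$ and of the driving function. By compactness, finitely many driving functions suffice for all $x\in K$ and both signs $\sigma$. By move 4, we may give them a common duration $T$. $\square$

### 5.2 Comparison with Gaussian tails

Fix a large constant $A$. Let $\mathcal P$ be the set of smooth probability densities supported in $B(0,A)$ with $C^1$ norm at most $A$. Let $\mathcal P(x,r)$ consist of the densities $p_{x,r}=r^{-2}p((\cdot-x)/r)$ with $p\in\mathcal P$. For a GFF $h$, set
$$X_n(h)=\sup\big\{|(h,p-p')|:\ |x|\le2,\ p\in\mathcal P(x,1/n),\ p'\in\mathcal P(0,n^2)\big\}.$$

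**Lemma 5.2.** *There is $c>0$, depending on $A$, such that $\mathbb P[X_n(h)\ge n/4]\le e^{-cn^2/\log n}$ for all large $n$.*

*Proof.* After enlarging $A$, we may restrict $x$ to $O(n^2)$ points of the grid $n^{-1}\mathbb Z^2$. Fix $p^0\in\mathcal P$. The variable
$$\sup_{p\in\mathcal P}|(h,p_{x,r}-p^0_{x,r})|$$
is finite because $h\in H^{-1}_{\rm loc}$. It has a Gaussian tail by Fernique's theorem, and its law does not depend on $(x,r)$. Each variable $(h,p^0_{x,1/n}-p^0_{0,n^2})$ is Gaussian with variance $O(\log n)$. A union bound completes the proof. $\square$

*Proof of Theorem 1.6.* Suppose that the coupling exists. By scaling, it exists for $t=nT$, for every $n$. Changing the signs of $h$ and $h'$ changes the signs of $\alpha$ and $Q$, so Lemma 5.1 applies. Constants below do not depend on $n$.

*Step 1: an event of exponentially small probability.* Apply Lemma 5.1 on $n$ consecutive time intervals to the orbit of $x_0$, using the Markov property of $U$. On each interval, choose $\sigma$ opposite to the current sign of $\log|f'(x_0)|$. We obtain an event $E$ with $\mathbb P[E]\ge q^n$ on which
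$$|f_s(x_0)|\ge\frac1C,\qquad \frac1C\le|f_s'(x_0)|\le C,\qquad |U_s|\le Cn\qquad(s\le t),$$
and on which $|f_t(x_0)|\le2$ and $m_t(x_0)\ge n$. From now on we work on $E$.

*Step 2: distortion near $x_0$.* Let $|z-x_0|\le\eta/n$, and put $\Delta_s=f_s(z)-f_s(x_0)$. We have
$$\partial_s\log\frac{\Delta_s}{f_s'(x_0)}=\frac{2\Delta_s}{f_s(x_0)^2f_s(z)}.$$
As long as $|\Delta_s|\le2C|z-x_0|$, the right side has modulus at most $8C^4\eta/n$, provided $\eta$ is small. Choose $\eta$ so small that also $8C^4\eta T<\log2$. Then the bound on $\Delta_s$ persists up to time $t$.

It follows that $f_t$ is conformal on $B(x_0,\eta/n)$. Since $\log f_t'=-2\int_0^tf_s^{-2}ds$, it also follows that $m_t=m_t(x_0)+O(1)$ on this disc.

*Step 3: a distant disc.* By Lemma 2.1(a), for large $n$ the map $f_t$ is conformal on $B(4n^2,2n^2)$. On this disc, $f_t(z)=z+O(n)$ and $m_t=O(1)$.

*Step 4: conclusion.* Let $p$ and $p'$ be rescalings of a fixed smooth probability density, supported in $B(x_0,\eta/(2n))$ and $B(4n^2,n^2)$ respectively. For a large enough constant $A$, we have $p\in\mathcal P(x_0,1/n)$ and $p'\in\mathcal P(0,n^2)$. Koebe's distortion theorem also gives
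$$(f_t)_*p\in\mathcal P(f_t(x_0),1/n),\qquad (f_t)_*p'\in\mathcal P(0,n^2).$$
Test the identity $h=h'\circ f_t+m_t$ against $p-p'$. On $E$, this gives
$$X_n(h)+X_n(h')\ge n-O(1).$$
By Lemma 5.2, $q^n\le2e^{-cn^2/\log n}$ for all large $n$. This is a contradiction. $\square$

## 6 Open problems

In the classical forward coupling, the field determines the curve [Dub09, MS16a]. We do not know the analogue here.

**Question 6.1.** Is the law of a $\gamma$-zipper unique? Is $(h_t)$ a Markov process? Is $\widetilde B|_{[0,t]}$ determined by $h_0$ and $B|_{[0,t]}$?

The proof of Theorem 1.6 uses the winding of $f_t$ and $f_t'$, which $m_t$ does not detect when the parameters are real.

**Question 6.2.** Can $\mathrm{SLE}_\Sigma$ with $a,b>0$ satisfy (1.3) with real $\alpha$ and $Q$? In particular, can $(B,\widetilde B)$ be jointly Gaussian when $\gamma$ is real?

Theorem 1.5 relies on an area measure, which we have only in the subcritical case.

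**Question 6.3.** Do the hulls have empty interior for every $\gamma$? What is their Hausdorff dimension? For $|\gamma|=2$, how are they related to the loops of [AG23]?
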